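\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newenvironment{pf}{\noindent{\bf proof:} }{\hfill$\Box$\medskip}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\add}{add}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

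\centerline{\LARGE \bf Derived Functors for the Cohomology of}
\medskip
\centerline{\LARGE \bf an Arbitrary (Lax) Monoidal Functor}
\vspace*{1cm}

{\small
\noindent{\bf Abstract:} In \cite{Y} Yetter proposed a description of the
cohomology of a lax monoidal functor by right derived functors, under exactness,
projectivity and splitting hypotheses. Later work identified this cohomology
with a relative Ext when the functor is strong and its source is finite and
rigid. We show that for every lax monoidal functor between linear monoidal
categories it is an ordinary Ext, in an abelian category which contains the
bimodules as a full subcategory. We give a criterion for Yetter's own category
to suffice, and an example showing that his hypotheses do not ensure this. For a
class of finite tensor categories, our abelian category can be replaced by the
modules over a finite-dimensional algebra. This yields the deformation
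cohomology of the category of $u_q(\mathfrak{sl}_2)$-modules in all degrees, at
every odd root of unity. It vanishes in positive even degrees and has dimension
$(2m^3+6m^2-2m-3)/3$ in degree $2m+1\geq 3$. In particular, the deformation
cohomology ring of a finite tensor category need not be finitely generated.}

\section{Introduction}

Deformation complexes for monoidal categories and functors go back to Crane and
Yetter \cite{CY}, Yetter \cite{Y.def} and Davydov \cite{Dav}. In \cite{Y} Yetter
allowed coefficients in a bimodule $M$ over a lax monoidal functor $F$. He proved
that the bimodules form an abelian category when tensoring with the values of
$F$ is exact. Under further hypotheses he argued that the cohomology
$H^\bullet(F,M)$ is given by right derived functors on that category.

For exact tensor functors between finite tensor categories, Gainutdinov,
Haferkamp and Schweigert \cite{GHS} expressed this cohomology as the cohomology
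of a comonad, and Faitg, Gainutdinov and Schweigert \cite{FGS} expressed it as a
relative Ext. The most general version known to us \cite{FGS2,FGSW} admits an
abelian target with right exact tensor product. It still requires the source to
be finite and rigid, and the functor to be strong and right exact.

These results leave out lax functors, and sources which are infinite or not
rigid. They also give relative derived functors rather than ordinary ones. One
cannot fall back on \cite{Y}, since Example \ref{counter} shows that the
resolution proposed there may fail to be projective under the hypotheses made
there. Our main result, Theorem \ref{main}, removes all of these restrictions.
For every lax monoidal functor $F$ it gives a fully faithful functor
$M\mapsto\widehat M$ from bimodules to an abelian category with enough
projectives, such that
\[ H^n(F,M)\cong \Ext^n(\widehat F,\widehat M). \]
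The source and target of $F$ need not be abelian, cocomplete, rigid or finite.

The construction is formal, but it can be cut down to a size at which one can
compute. Theorem \ref{finite} replaces the abelian category by the modules over a
finite-dimensional algebra, and Theorem \ref{sl2} applies this to the small
quantum group $u_q(\mathfrak{sl}_2)$. The values computed in \cite{FGS} for this
category are $H^2=0$ at all odd roots of unity and $H^3\cong\CC$ at a cube root
of unity. We obtain all degrees at all odd roots of unity.

Several of our tools are classical. Lax monoidal functors are monoids for Day's
convolution \cite{Day}, and Romero \cite{Ro} studies the Hochschild cohomology of
such monoids for symmetric sources. The monoidal envelope of a multicategory is
taken from \cite{He}. Turning relative into ordinary homological algebra by
passing to modules over the relative projectives is Auslander's method; see
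\cite{AS}. The resolution in Section \ref{quantum} imitates the join construction
of classifying spaces for families of subgroups, a setting in which Blowers
\cite{Bl} found cohomology rings that are not finitely generated. Panero and
Shoikhet \cite{PS} treat a different, larger deformation complex.

Section \ref{review} fixes notation. Sections \ref{modules} and \ref{kan}
determine how far the results of \cite{Y} hold in their original setting.
Section \ref{derived} proves the main theorem, and Sections \ref{tensor} and
\ref{quantum} give its finite form and the computation.

\section{Review of Deformation Complexes}\label{review}

Fix a commutative ring $R$. Categories are $R$-linear, and functors are linear
in each variable. Let $\cC$ and $\cE$ be monoidal categories, with $\cC$ small.
We write $I$ for unit objects and $\cE^\cC$ for the functor category. We omit
associativity and unit constraints, which Mac Lane's coherence theorem restores
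uniquely.

For $M_1,\ldots,M_n,N$ in $\cE^\cC$, let $\Mul(M_1\ldots M_n;N)$ be the
$R$-module of natural transformations
\[ M_1(X_1)\otimes\cdots\otimes M_n(X_n)\longrightarrow
   N(X_1\otimes\cdots\otimes X_n). \]
For $n=0$ this means $\Hom(I,N(I))$. Given $\phi\in\Mul(N_1\ldots N_n;N)$ and
$\psi_j\in\Mul(w_j;N_j)$, where the $w_j$ are words in objects of $\cE^\cC$, we
obtain
\[ \phi(\psi_1,\ldots,\psi_n)\in\Mul(w_1\ldots w_n;N) \]
by composing $\psi_1\otimes\cdots\otimes\psi_n$ with the appropriate component
of $\phi$. This substitution is multilinear, associative and unital.

\begin{defin}
A {\em (lax) monoidal functor} is an object $F$ of $\cE^\cC$ with an associative
product $\mu\in\Mul(FF;F)$ and a unit $\eta\in\Mul(\,;F)$. It is {\em strong} if
$\mu$ and $\eta$ are invertible. An {\em $F,F$-bimodule} is an object $M$ of
$\cE^\cC$ with commuting, associative, unital actions $\mu_l\in\Mul(FM;M)$ and
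$\mu_r\in\Mul(MF;M)$.
\end{defin}

\begin{defin}
The {\em deformation complex} of $F$ with coefficients in $M$ has
$X^n(F,M)=\Mul(F^n;M)$ for $n\geq0$, where $F^n$ is the word with $n$ letters
$F$. Its coboundary is
\[ \delta\phi=\mu_l(1,\phi)+\sum_{i=1}^n(-1)^i\phi(1,\ldots,\mu,\ldots,1)
   +(-1)^{n+1}\mu_r(\phi,1), \]
with $\mu$ in the $i^{th}$ place. Its cohomology is $H^\bullet(F,M)$. For $M=F$
the {\em cup product} is $\psi\cup\phi=\mu(\psi,\phi)$. We write
$H^\bullet(\cC)$ for $H^\bullet(Id_\cC,Id_\cC)$.
\end{defin}

These are the definitions of \cite{Y}. First order deformations of $\mu$ are
classified by $H^2(F,F)$, and those of the associator of $\cC$ by $H^3(\cC)$.

\section{Modules over Monoidal Functors}\label{modules}

Let $\cM$ be a small left $\cC$-module category, with action $\triangleright$. A
{\em left $F$-module over $\cM$} is a functor $M:\cM\to\cE$ with a natural,
associative, unital action $F(A)\otimes M(X)\to M(A\triangleright X)$. Yetter
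assumes that each functor $F(A)\otimes-$ is exact. Right exactness is enough, as
is known for algebra objects \cite{Ar}, and it cannot be weakened.

\begin{thm}\label{abelian}
Let $\cE$ be abelian and let $F:\cC\to\cE$ be a monoidal functor. The following
are equivalent.
\begin{enumerate}
\item For every $A$, the functor $F(A)\otimes-$ is right exact.
\item For every $\cM$, the left $F$-modules over $\cM$ form an abelian category,
and the forgetful functor to $\cE^\cM$ is exact.
\item The previous condition holds for $\cM=\cC$.
\end{enumerate}
If all the functors $F(A)\otimes-$ and $-\otimes F(A)$ are right exact, then the
$F,F$-bimodules form an abelian category with exact forgetful functor.
\end{thm}

\begin{pf}
Assume 1. Let $f:M\to N$ be a module map, with pointwise kernel $K$ and cokernel
$Q$. The composite $F(A)\otimes K(X)\to M(A\triangleright X)$ is killed by $f$,
so it factors uniquely through $K(A\triangleright X)$. The object
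$F(A)\otimes Q(X)$ is the cokernel of $F(A)\otimes f_X$, so the action on $N$
descends uniquely to $Q$.

We need naturality and the module axioms for these actions. We also need the maps
induced by the two universal properties to be module maps. For $K$, each of these
equations holds after composition with the monomorphism $K\to M$. For $Q$, each
holds after composition with $N\to Q$, tensored with at most two values of $F$,
and this is an epimorphism by 1. So $K$ and $Q$ are the kernel and cokernel among
modules. Finite direct sums are also pointwise. The map from the coimage of $f$
to its image is invertible in $\cE^\cM$, and the inverse of a module map is a
module map. This proves 2. The same argument, applied to both actions, proves the
last assertion.

Clearly 2 implies 3. Assume 3. The functor $V\mapsto F(-)\otimes V$, from $\cE$
to left modules over $\cC$, is left adjoint to $M\mapsto M(I)$. Indeed a map
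$V\to M(I)$ extends uniquely to the module map
$F(X)\otimes V\to F(X)\otimes M(I)\to M(X)$. A left adjoint is right exact, and
evaluation at $A$ is exact by 3. Their composite is $F(A)\otimes-$.
\end{pf}

\section{Kan Extensions}\label{kan}

In this section $\cE$ is a cocomplete abelian category whose tensor product
preserves colimits in each variable. The $R$-linear left Kan extensions
\[ M_1*\cdots*M_n=Lan_{\otimes^n}(M_1\otimes\cdots\otimes M_n) \]
then exist and make $\cE^\cC$ monoidal \cite{Day}. They satisfy
\[ \Nat(M_1*\cdots*M_n,N)=\Mul(M_1\ldots M_n;N). \]
Thus $F$ is a monoid for $*$, the $F,F$-bimodules are its bimodules, and $F*V*F$
is the free bimodule on $V\in\cE^\cC$. We write $\Hom_{F,F}$ and $\Ext_{F,F}$ for
Hom and Ext in the abelian category of bimodules.

A {\em relative resolution} of $F$ is a complex $Q_\bullet\to F$ of bimodules
which is contractible in $\cE^\cC$, and in which each $Q_n$ is a summand of a free
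bimodule. Any two are homotopy equivalent \cite[Ch.~IX]{ML}. One example is the
bar complex $B_n=F^{*(n+2)}$, whose terms are the Kan extensions of \cite{Y}. Its
differential is the alternating sum of the products of adjacent factors, and
$\eta*1$ contracts it. Since $B_n$ is free on $F^{*n}$,
\[ \Hom_{F,F}(B_\bullet,M)=X^\bullet(F,M). \]

The last theorem of \cite{Y} is phrased with the derived functors of
$\Nat(-,M)$. For an algebra over a field that functor is exact, so the theorem
has to be read with $\Hom_{F,F}(-,M)$ instead. We can say exactly when it is then
true.

\begin{thm}\label{relative}
\begin{enumerate}
\item For every relative resolution $Q_\bullet$ of $F$ we have
$H^n(F,M)\cong H^n\Hom_{F,F}(Q_\bullet,M)$.
\item Suppose $\cE$ has enough projectives. Then $F$ has a projective resolution
$P_\bullet\to F$ as a bimodule. The canonical map
$H^n(F,M)\to\Ext^n_{F,F}(F,M)$ is bijective for all $n$ and $M$ if and only if
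$P_\bullet\to F$ is contractible in $\cE^\cC$.
\end{enumerate}
\end{thm}

\begin{pf}
Part 1 follows from the discussion above. For part 2, the functors
$\cC(X,-)\otimes_RP$ with $P$ projective are projective, and their sums give
enough projectives in $\cE^\cC$. The free bimodules on these give enough
projective bimodules, since the forgetful functor is exact. The canonical map is
induced by a comparison map $c:P_\bullet\to B_\bullet$ over $F$.

Every projective bimodule is a summand of a free one. So if $P_\bullet\to F$ is
contractible in $\cE^\cC$, it is a relative resolution, and $c$ is a homotopy
equivalence.

Conversely, suppose the canonical map is always bijective, and let $K$ be the
cone of $c$. Then $\Hom_{F,F}(K,M)$ is exact for all $M$. Taking $M=K_0$ shows
that $K_1\to K_0$ is a split monomorphism on the cokernel of $K_2\to K_1$; taking
$M$ to be the cokernel of $K_1\to K_0$ shows that it is onto. More generally, let
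$M$ be the cokernel of $K_{n+1}\to K_n$. The projection $K_n\to M$ is a cocycle,
hence a coboundary, and so the induced map $M\to K_{n-1}$ is a split
monomorphism. Thus $K$ is split exact and $c$ is a homotopy equivalence. It
follows that $P_\bullet\to F$, like $B_\bullet\to F$, is contractible in
$\cE^\cC$.
\end{pf}

In \cite[\S8]{Y} it is asserted that $F^{*n}$ is a projective bimodule for all
$n\geq2$, under hypotheses which hold for every strong monoidal functor from a
small category to vector spaces. This fails for $n=3$.

\begin{exa}\label{counter}\rm
Let $k$ be a field, $\cE$ the category of $k$-vector spaces, and $D=k[x]/(x^2)$.
Let $\cC$ have objects $0,1,2,\ldots$, with $\End(n)=D^{\otimes n}$ and no
nonzero maps between different objects. Its tensor product is addition on objects
and $\otimes_k$ on maps. Let $F(n)=k$, with $x$ acting by zero in each factor.
This is a strong monoidal functor.

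Here $(M*N)(n)=\bigoplus_{a+b=n}M(a)\otimes_kN(b)$, so $*$ is exact. Let $V$ be
the summand of $F$ supported on the object $1$. Then $F$ is the tensor algebra on
$V$, and we have the usual sequence of bimodules
\[ 0\longrightarrow F*V*F\longrightarrow F*F\longrightarrow F\longrightarrow0. \]
At the object $n$ it is an exact sequence $0\to k^n\to k^{n+1}\to k\to0$ of
trivial $D^{\otimes n}$-modules. It is therefore a relative resolution, and
$H^n(F,M)=0$ for all $n\geq2$ and all $M$.

The free bimodule functor is exact and preserves projectives. The bimodule $F*F$
is free on the unit for $*$, which is projective. Hence for $n\geq2$
\[ \Ext^n_{F,F}(F,F)\cong\Ext^{n-1}_{F,F}(F*V*F,F)\cong\Ext^{n-1}_D(k,k)\cong k. \]
So $H^n(F,F)\not\cong\Ext^n_{F,F}(F,F)$ for every $n\geq2$. Moreover $F^{*3}$ has
the non-projective summand $F*V*F$.
\end{exa}

\section{Derived Functors in General}\label{derived}

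We now drop all hypotheses on $\cE$. We take it to be small, which can always be
arranged by enlarging the universe. Kan extensions may no longer exist, so we
adjoin them formally and then pass to modules over the resulting free bimodules.

For a small category $\cP$, let Mod-$\cP$ be the category of linear functors
from $\cP^{op}$ to $R$-modules. It is a Grothendieck abelian category with enough
projectives. If $\cP$ is a full subcategory of $\cK$, an object $Z$ of $\cK$ gives
a module $\widehat Z=\cK(-,Z)|_\cP$. We write $\add\cP$ for the class of retracts
of finite direct sums of objects of $\cP$.

\begin{lemma}\label{project}
Let $Q_\bullet\to Z$ be a complex in $\cK$ with each $Q_n$ in $\add\cP$. Suppose
that $\cK(P,Q_\bullet)\to\cK(P,Z)\to0$ is exact for all $P$ in $\cP$. Then
$\widehat Q_\bullet\to\widehat Z$ is a projective resolution, and
\[ \Ext^n_\cP(\widehat Z,\widehat{Z'})\cong H^n\cK(Q_\bullet,Z') \]
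naturally in $Z'$.
\end{lemma}

\begin{pf}
Exactness in Mod-$\cP$ is pointwise. By the Yoneda lemma, each $\widehat Q_n$ is
projective and $\Hom(\widehat Q_n,\widehat{Z'})=\cK(Q_n,Z')$.
\end{pf}

Let $\cW$ be the category whose objects are the finite words in objects of
$\cE^\cC$, with
\[ \cW(w,N_1\ldots N_n)=\bigoplus_{w=w_1\ldots w_n}
   \Mul(w_1;N_1)\otimes_R\cdots\otimes_R\Mul(w_n;N_n). \]
The sum runs over all ways of cutting $w$ into $n$ consecutive, possibly empty,
subwords. Composition is substitution, and concatenation makes $\cW$ strict
monoidal. This is the monoidal envelope of the multicategory of Section
\ref{review}. For a one-letter word $N$ we have $\cW(w,N)=\Mul(w;N)$.

Thus $F$ is a monoid in $\cW$. Let $\cK_F$ be the category of its bimodule objects
in $\cW$. The $F,F$-bimodules are exactly the objects of $\cK_F$ whose underlying
word has one letter, and they form a full subcategory. Every word $w$ generates a
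free bimodule $FwF$, for which
\begin{equation}\label{free}
\cK_F(FwF,Z)\cong\cW(w,Z).
\end{equation}

\begin{defin}
$\cP_F$ is the full subcategory of $\cK_F$ on the free bimodules $FwF$.
\end{defin}

By (\ref{free}), the $\cP_F$-module attached to an $F,F$-bimodule $M$ is given
explicitly by $\widehat M(FwF)=\Mul(w;M)$.

\begin{thm}\label{main}
Let $F:\cC\to\cE$ be any lax monoidal functor between $R$-linear monoidal
categories.
\begin{enumerate}
\item The functor $M\mapsto\widehat M$, from $F,F$-bimodules to the abelian
category {\rm Mod}-$\cP_F$, is fully faithful.
\item A sequence $0\to M'\to M\to M''\to0$ of bimodules becomes exact in
{\rm Mod}-$\cP_F$ if and only if it is split exact in $\cE^\cC$.
\item The modules $\widehat{F^{n+2}}$, $n\geq0$, form a projective resolution of
$\widehat F$. Applying $\Hom(-,\widehat M)$ to it gives $X^\bullet(F,M)$. Hence
\[ H^n(F,M)\cong\Ext^n_{\cP_F}(\widehat F,\widehat M) \]
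for all $n\geq0$, naturally in $M$.
\item For $M=F$ this isomorphism takes the cup product to the Yoneda product.
\end{enumerate}
\end{thm}

\begin{pf}
By (\ref{free}), a complex in $\cK_F$ which is contractible in $\cW$ is made exact
by $\cK_F(P,-)$ for every $P$ in $\cP_F$. We use this three times.

For 1, let $N$ be a bimodule. The free bimodule comonad on $\cK_F$ gives a complex
$Q_\bullet\to N$ with $Q_n=F^{n+1}NF^{n+1}$, and the unit of the adjunction
(\ref{free}) contracts it in $\cW$. Lemma \ref{project} gives
$\Hom(\widehat N,\widehat M)=H^0\cK_F(Q_\bullet,M)$. Under (\ref{free}), the right
side consists of the $f\in\Nat(N,M)$ which commute with the two-sided actions
$FNF\to N$ and $FMF\to M$. These are the bimodule maps.

For 2, call the two maps $i$ and $p$. A split exact sequence is contractible in
$\cW$, so it becomes exact. Conversely, suppose the sequence of $\cP_F$-modules is
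exact. Evaluating at $w=M''$ gives $s$ with $ps=1$. Evaluating at $w=M$ gives $r$
with $ir=1-sp$. Evaluating at $w=M'$ gives $pi=0$, and then $ri=1$ because
$iri=i$. So the sequence is split exact.

For 3, the words $F^{n+2}=FF^nF$ lie in $\cP_F$. The maps
\[ d=\sum_{i=0}^n(-1)^i\,1^i\otimes\mu\otimes1^{n-i}:F^{n+2}\longrightarrow F^{n+1} \]
make them a complex over $F$, which $\eta\otimes1$ contracts in $\cW$. Under
(\ref{free}), a cochain $\phi\in\Mul(F^n;M)$ corresponds to the bimodule map
$\mu_l(1,\mu_r(\phi,1)):F^{n+2}\to M$. Composing this with $d$ gives the map
corresponding to $\delta\phi$, term by term. Now apply Lemma \ref{project}.

For 4, let $\phi\in X^m(F,F)$ be a cocycle, and define bimodule maps
\[ \phi_n=1^{n+1}\otimes\mu(\phi,1):F^{n+m+2}\longrightarrow F^{n+2}. \]
For $n\geq1$, the terms with $i<n$ in $d\phi_n$ and in $\phi_{n-1}d$ agree. The
term $i=n$ of $d\phi_n$ is the sum of the terms with $i\geq n$ in $\phi_{n-1}d$,
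because $\delta\phi=0$. So $\phi_\bullet$ is a chain map, and it lifts $\phi$
since $\mu\phi_0$ is the bimodule map corresponding to $\phi$. Finally, composing
$\phi_n$ with the map corresponding to $\psi\in X^n(F,F)$ gives the map
corresponding to $\psi\cup\phi$.
\end{pf}

In the setting of Section \ref{kan}, the complex $\cK_F(Q_\bullet,M)$ in the proof
of 1 is the standard complex for Ext of bimodules relative to $\cE^\cC$. So in
that setting all of the relative Ext groups of $N$ and $M$ are the ordinary groups
$\Ext^n_{\cP_F}(\widehat N,\widehat M)$.

\section{Finite Tensor Categories}\label{tensor}

The category $\cP_F$ is large, but Lemma \ref{project} needs only enough free
bimodules to support one resolution. Sometimes a single object suffices.

Let $F:\cC\to\cE$ be an exact strong monoidal functor between finite tensor
categories over an algebraically closed field. Its {\em centralizer} $\cZ(F)$
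consists of the objects $N$ of $\cE$ equipped with a half-braiding
$N\otimes F(-)\cong F(-)\otimes N$. For $F=Id_\cC$ this is the Drinfeld center
$\cZ(\cC)$. Each such $N$ gives an $F,F$-bimodule $F(-)\otimes N$, whose cohomology
we denote by $H^\bullet(F,N)$. Every bimodule arises in this way, because lax
module functors over a rigid category are strong \cite{DSS}.

The category $\cZ(F)$ is finite abelian. The forgetful functor $U:\cZ(F)\to\cE$ is
exact and faithful, and has a left adjoint $\Ind$. We use the theorem of
\cite{GHS} and \cite[Theorem 1]{FGS} in the form
\begin{equation}\label{fgs}
H^n(F,N)\cong H^n\Hom_{\cZ(F)}\bigl((\Ind U)^{\bullet+1}I,\,N\bigr).
\end{equation}
Here $(\Ind U)^{\bullet+1}I\to I$ is the bar resolution of the adjunction, which
becomes contractible on applying $U$.

\begin{thm}\label{finite}
Suppose $Y$ is an object of $\cE$ such that $\add Y$ contains $I$, the projective
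objects, and $U\Ind Y$. Let $\Gamma$ be the finite-dimensional algebra
$\End(\Ind Y)$. Then $N\mapsto\widehat N=\Hom(\Ind Y,N)$ is a fully faithful
functor from $\cZ(F)$ to finite-dimensional right $\Gamma$-modules, and
\[ H^n(F,N)\cong\Ext^n_\Gamma(\widehat I,\widehat N). \]
Moreover $H^n(F,N)\cong H^n\Hom(Q_\bullet,N)$ for every complex $Q_\bullet\to I$
which has its terms in $\add\Ind Y$ and is made exact by $\Hom(\Ind Y,-)$.
\end{thm}

\begin{pf}
By induction $(U\Ind)^nI$ lies in $\add Y$, so the terms of the bar resolution lie
in $\add\Ind Y$. The functor $\Hom(\Ind Y,-)=\Hom(Y,U-)$ makes that resolution
exact. Lemma \ref{project} and (\ref{fgs}) give the displayed formula, and a second
application of the lemma gives the last assertion.

Since $\add Y$ contains the projectives and $U$ is faithful, $\Ind Y$ is a
generator. So for each $N$, a basis of $\Hom(\Ind Y,N)$ defines an epimorphism
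$Q_0\to N$ from a sum of copies of $\Ind Y$. Doing the same for its kernel gives a
presentation $Q_1\to Q_0\to N\to0$ which stays exact under $\Hom(\Ind Y,-)$. Hence
$\Hom(N,N')$ and $\Hom_\Gamma(\widehat N,\widehat{N'})$ are both the kernel of
$\Hom(Q_0,N')\to\Hom(Q_1,N')$.
\end{pf}

Such a $Y$ exists whenever $\cE$ has finitely many indecomposable objects. If
$\cE$ is semisimple, then $\Ind Y$ is a projective generator and we recover
ordinary Ext in $\cZ(F)$, as in \cite{FGS}. The next section treats a case in
which $\cE$ has infinitely many indecomposables.

\section{$H^\bullet(u_q(\mathfrak{sl}_2)\mbox{-mod})$}\label{quantum}

Let $l\geq3$ be odd and let $q\in\CC$ be a primitive $l^{th}$ root of unity. Let
$\fu=u_q(\mathfrak{sl}_2)$ be the Hopf algebra of dimension $l^3$ defined in
\cite[\S2]{Os}, and let $\cC$ be its category of finite-dimensional modules. We
use four known facts.

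\begin{enumerate}
\item[(a)] The simple modules are $L_0,\ldots,L_{l-1}$, and $L_j$ is self-dual of
dimension $j+1$. It has a grading with weights $j,j-2,\ldots,-j$, and the simple
graded modules are the shifts of these by multiples of $l$. The module $L_{l-1}$
is projective. The simple modules in any other block are $L_j$ and $L_{l-2-j}$ for
some $j$ \cite[\S3]{Os}.

\item[(b)] The adjoint representation of $\fu$ is a direct sum of simple and
projective modules \cite[Main theorem]{Os}.

\item[(c)] Let $e$ be the idempotent of the block containing $L_0$ and
$\Pi=L_{l-2}$. Then $e\fu$ is Morita equivalent to the eight-dimensional algebra
\[ A={\textstyle\bigwedge}V\rtimes\langle t\rangle,\qquad
   \dim V=2,\quad t^2=1,\quad tv=-vt\ \ (v\in V). \]
This is \cite[Lemma 3.3]{FY}. If $x,y$ is a basis of $V$ and $e_\pm=(1\pm t)/2$,
the arrows $\alpha_1,\alpha_2,\beta_1,\beta_2$ used there are
$xe_+,\,ye_+,\,ye_-,\,-xe_-$. We arrange that $L_0$ and $\Pi$ correspond to the
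simple modules $\CC_+$ and $\CC_-$, on which $t$ acts by $1$ and $-1$.

\item[(d)] The Hopf algebra $\fu$ is factorizable. Hence $\cZ(\cC)$ is the
category of $\fu\otimes\fu$-modules, with $U$ the restriction along the coproduct
and $I$ the trivial module; see \cite[\S\S5--6]{FGS}.
\end{enumerate}

Using the antipode, we regard objects of $\cZ(\cC)$ as $\fu$-bimodules, so that
$U$ gives the adjoint action $h\cdot n=h_1nS(h_2)$. Then $\Ind Y=Y\otimes\fu$, with
$h(y\otimes a)b=h_1y\otimes h_2ab$. It follows that
\[ U\Ind Y=Y\otimes U(\fu),\qquad \Ind Y\otimes_\fu X=Y\otimes X. \]

\begin{lemma}\label{fusion}
The direct sums of simple and projective modules are closed under $\otimes$. For
$0\leq j\leq l-2$, the module $L_j\otimes\Pi$ is the sum of $L_{l-2-j}$ and a
projective module. Moreover $e(\Pi\otimes\Pi)\cong L_0$.
\end{lemma}

\begin{pf}
For $1\leq j\leq l-2$, the weights show that $L_1\otimes L_j$ has composition
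factors $L_{j-1}$ and $L_{j+1}$. These lie in different blocks because $l$ is odd,
so
\[ L_1\otimes L_j\cong L_{j-1}\oplus L_{j+1}. \]
The projectives form a tensor ideal, and every simple module is a summand of a
tensor power of $L_1$. This gives the first assertion. The second is clear for
$j=0,1$. It follows for larger $j$ by induction, on tensoring the displayed formula
with $\Pi$ and using the Krull--Schmidt theorem.

The weights of $\Pi\otimes\Pi$ are even and lie in $[4-2l,2l-4]$. A graded
composition factor isomorphic to $\Pi$ would have highest weight congruent to $-2$
modulo $2l$, and lowest weight $2l-4$ below that. No such weights fit in the
interval. By (c), both indecomposable projectives of $e\fu$ have $\Pi$ as a
composition factor. So neither occurs in $\Pi\otimes\Pi$, and the last assertion
follows from the second.
\end{pf}

By (b) and Lemma \ref{fusion}, Theorem \ref{finite} applies to $F=Id_\cC$ with
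\[ Y_0=\fu\oplus L_0\oplus\cdots\oplus L_{l-1}. \]
The trivial bimodule lies in the block of $e\fu$-bimodules, so we need only the
summands $e(\Ind Y)e$. We regard these as $A$-bimodules by (c). Let $\sigma$ be the
automorphism of $A$ which fixes $V$ and sends $t$ to $-t$. Let $A^\sigma=Au$ be the
bimodule with $ua=\sigma(a)u$.

\begin{lemma}\label{induced}
The bimodule $e(\Ind Y)e$ is $A$ for $Y=L_0$ and $A^\sigma$ for $Y=\Pi$. It is
projective if $Y$ is projective or is any other simple module.
\end{lemma}

\begin{pf}
The bimodule $N=e(\Ind Y)e$ is projective as a right module, and it represents the
exact endofunctor $\theta_Y=e(Y\otimes-)$ of the block. The case $Y=L_0$ is clear.

Suppose $Y$ is projective, or $Y=L_j$ with $1\leq j\leq l-3$. By Lemma
\ref{fusion}, $\theta_Y$ takes both simple modules to projective, possibly zero,
modules. For simple $S,S'$ and $i>0$ we then have
\[ \Ext^i_{A\otimes A^{op}}(N,\Hom_\CC(S,S'))\cong\Ext^i_A(N\otimes_AS,S')=0. \]
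Every simple bimodule is of the form $\Hom_\CC(S,S')$, so $N$ is projective.

Now let $\theta=\theta_\Pi$. It is exact and adjoint to itself, and it interchanges
the two simple modules by Lemma \ref{fusion}. The unit and counit are nonzero on
simple modules, hence invertible on them, hence invertible on all modules. So
$\theta$ is an equivalence. As $A$ is basic, $\theta$ is the twist by an
automorphism $\varphi$, which we may alter by inner automorphisms.

By the Wedderburn--Malcev theorem we may assume $\varphi(t)=-t$. The elements
anticommuting with $t$ form $Ve_+\oplus Ve_-$, so
\[ \varphi(v)=g_+(v)e_++g_-(v)e_-\qquad\mbox{with } g_\pm\in GL(V). \]
From $\varphi(v)^2=0$ we get $g_+(v)\wedge g_-(v)=0$ for all $v$. Thus $g_-$ is a
scalar multiple of $g_+$. Conjugation by $e_++ce_-$ multiplies $g_\pm$ by
$c^{\pm1}$, so we may assume $g_+=g_-=g$.

It remains to show that $g=\pm1$. Restriction to $\bigwedge V$ identifies each
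nonzero group $\Ext^n_A(S,S')$, for $S$ and $S'$ simple, with $\Sym^nV^*$. Yoneda
products become products of polynomials, and $\theta$ acts by the substitution
$g$. Take $\zeta\in\Ext^2(L_0,L_0)$ and $0\neq\xi\in\Ext^1(L_0,\Pi)$. Computing
$\xi\otimes\zeta$ in two ways gives
\[ \xi\circ\zeta=(1_\Pi\otimes\zeta)\circ\xi=\theta(\zeta)\circ\xi. \]
Since $\Sym V^*$ is a domain, $\theta(\zeta)=\zeta$ as polynomials. So $g$ acts
trivially on $\Sym^2V^*$, and $g=\pm1$. Conjugation by $t$ removes the sign, and
then $\varphi=\sigma$.
\end{pf}

The problem no longer involves $l$. To solve it, we rewrite $A$-bimodules as
modules over a larger exterior algebra. On a bimodule define operators
\[ \pi(n)=tnt,\qquad s(n)=tn,\qquad \lambda_v(n)=vn,\qquad \rho_v(n)=\pi(n)v. \]
The $\lambda_v$ and $\rho_v$ all anticommute with one another and with $\pi$. The
involution $s$ commutes with $\pi$ and the $\rho_v$, and anticommutes with the
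$\lambda_v$. These operators generate $A\otimes A^{op}$, so counting dimensions
gives
\[ A\otimes A^{op}\cong{\textstyle\bigwedge}W\rtimes\Sigma,\qquad
   W=\lambda_V\oplus\rho_V,\qquad
   \Sigma=\langle\pi,s\rangle\cong({\mathbb Z}/2)^2. \]
We regard $\pi$ as a parity operator. The trivial bimodule becomes the trivial
module $\CC$. Put
\[ W_1=\{\lambda_v-\rho_v\},\qquad W_2=\{\lambda_v+\rho_v\},\qquad
   T={\textstyle\bigwedge}W_1\rtimes\langle\pi\rangle. \]
Then $W=W_1\oplus W_2$, and $s$ interchanges the two summands. The generator
$1\in A$ is even, the generator $tu\in A^\sigma$ is odd, and both are killed by
$W_1$. Counting dimensions again shows that $A$ and $A^\sigma$ are induced from the
even and the odd one-dimensional $T$-module respectively.

Write $S^a=\Sym^a(W/W_1)$, a space of dimension $a+1$, and give it parity $a$. Let
$K'$ be the augmented Koszul resolution of $\CC$ over $\bigwedge(W/W_1)$, indexed
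so that
\[ K'_0=\CC,\qquad K'_{a+1}={\textstyle\bigwedge}(W/W_1)\otimes S^a\quad(a\geq0). \]
It is an exact complex of $\bigwedge W$-supermodules with even differentials, on
which $W_1$ acts by zero. Let $K''=sK'$ be its twist by $s$, on which $W_2$ acts by
zero. Form the super tensor product $K=K'\otimes K''$. The formula
\begin{equation}\label{swap}
s(x\otimes sy)=(-1)^{|x||y|+\deg x\,\deg y}\;y\otimes sx,
\end{equation}
where $|x|$ is the parity and $\deg x$ the homological degree, makes $K$ a complex
of $\bigwedge W\rtimes\Sigma$-modules. Indeed (\ref{swap}) is the symmetry of the
category of complexes of supermodules. Put $Q_n=K_{n+1}$, so that $K$ is an
augmented complex $Q_\bullet\to\CC$.

\begin{lemma}\label{resolution}
The terms of $Q_\bullet$ lie in $\add\Ind Y_0$, and $\Hom(\Ind Y_0,-)$ makes
$Q_\bullet\to\CC$ exact.
\end{lemma}

\begin{pf}
We have
\[ Q_n=\bigl(K'_{n+1}\oplus K''_{n+1}\bigr)\oplus
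   \bigoplus_{a+b=n-1}K'_{a+1}\otimes K''_{b+1}. \]
The first summand is induced from the $T$-module $S^n$, on which $W_1$ acts by
zero. So it is a sum of copies of $A$ or of $A^\sigma$. The second is free over
$\bigwedge W$, because $W\cong W/W_1\oplus W/W_2$. It is therefore projective over
$\bigwedge W\rtimes\Sigma$. All projective bimodules lie in $\add\Ind\fu$, so Lemma
\ref{induced} gives the first assertion.

As a complex of $T$-modules, $K'$ is an exact complex of super vector spaces with
trivial action, and so it is contractible. Hence $K$ is contractible over $T$. It
is therefore made exact by $\Hom(N,-)$ whenever $N$ is induced from $T$ or is
projective. By Lemma \ref{induced}, $e(\Ind Y_0)e$ is a sum of such modules.
\end{pf}

\begin{thm}\label{sl2}
Let $\cC$ be the category of finite-dimensional $u_q(\mathfrak{sl}_2)$-modules,
where $q$ has odd order $l\geq3$. Then $H^0(\cC)=\CC$ and $H^1(\cC)=0$, and for all
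$m\geq1$
\[ H^{2m}(\cC)=0,\qquad \dim H^{2m+1}(\cC)=\frac{2m^3+6m^2-2m-3}{3}. \]
Thus $H^3,H^5,H^7,H^9,\ldots$ have dimensions $1,11,33,71,\ldots$, for every $l$.
\end{thm}

\begin{pf}
By Theorem \ref{finite} and Lemma \ref{resolution}, $H^n(\cC)$ is the $n^{th}$
cohomology of $\Hom(Q_\bullet,\CC)$. This is dual to the $\Sigma$-coinvariants of
$H_n(Q/WQ)$.

Since $W_2$ acts only on $K'$ and $W_1$ only on $K''$, we have
\[ K/WK=(K'/WK')\otimes(K''/WK''). \]
The complex $K'/WK'$ has $\CC$ in degree $0$ and $S^a$ in degree $a+1$. Its only
nonzero differential is the isomorphism $S^0\to\CC$. So the homology of $K/WK$ is
the sum over $a,b\geq1$ of the spaces $S^a\otimes sS^b$, placed in degree $a+b+2$.
It follows that $H_0(Q/WQ)=\CC$, and that for $n\geq1$
\[ H_n(Q/WQ)=\bigoplus_{a,b\geq1,\ a+b=n-1}S^a\otimes sS^b. \]

This vanishes for $n=1$. The operator $\pi$ acts on it by $(-1)^{n-1}$, so there
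are no coinvariants when $n$ is even. Let $n=2m+1$. The involution $s$ interchanges
the summands $(a,b)$ and $(b,a)$. On the summand $a=b=m$, the sign in (\ref{swap})
is $(-1)^{m^2+(m+1)^2}=-1$. Hence
\[ H^{2m+1}(\cC)^*\cong{\textstyle\bigwedge^2}S^m\oplus
   \bigoplus_{a=1}^{m-1}S^a\otimes S^{2m-a}. \]
The dimension of this space is
\[ \binom{m+1}{2}+\sum_{a=1}^{m-1}(a+1)(2m-a+1)=\frac{2m^3+6m^2-2m-3}{3}. \]
\end{pf}

The values in degree $2$, and in degree $3$ for $l=3$, agree with those found in
\cite{FGS}.

\begin{cor}\label{nonfg}
For this finite tensor category, the ring $H^\bullet(\cC)$ is not finitely
generated. The canonical map $H^n(\cC)\to\Ext^n_{\cZ(\cC)}(I,I)$ is zero for all
$n>0$.
\end{cor}

\begin{pf}
Classes of positive degree have odd degree, so the product of any two of them is
zero. Since the ring is infinite-dimensional, it is not finitely generated. The
ring $\Ext^\bullet_{\cZ(\cC)}(I,I)$ is $(\Sym W^*)^\Sigma$. It lies in even degrees,
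because $\pi$ acts on $W$ by $-1$.
\end{pf}

\section{Conclusions}

The deformation cohomology of any lax monoidal functor is an ordinary derived
functor, provided the category of bimodules is suitably enlarged. Example
\ref{counter} shows that an enlargement can be needed under the hypotheses of
\cite{Y}. Corollary \ref{nonfg} shows that it is needed for the identity functor of
$u_q(\mathfrak{sl}_2)$-mod, where the deformation cohomology and the unenlarged Ext
have no positive degree in common. The same corollary shows that the finite
generation conjectured by Etingof and Ostrik \cite{EO} for $\Ext^\bullet_\cC(I,I)$
has no analogue for deformation cohomology.

Two matters remain open here. Theorem \ref{main} accounts for the cup product, but
we have not described the pre-Lie structure in terms of $\cP_F$-modules. Also, the
computation of Section \ref{quantum} rests on Ostrik's decomposition of the adjoint
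representation, and we do not know whether Theorem \ref{finite} applies to small
quantum groups of higher rank.

\end{document}
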